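\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\circPi}{\mathring{\Pi}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\SWcoh}{\mathbb{SW}}
\DeclareMathOperator{\SWinv}{SW}
\DeclareMathOperator{\sign}{sign}
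\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\title[Konno's cohomological Seiberg--Witten invariant]{A short proof of the existence and non-vanishing of Konno's cohomological Seiberg--Witten invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno associated with a closed $\spc$ $4$-manifold a cohomology class on the complex of surfaces violating the adjunction inequality, and showed that it is non-zero for certain manifolds of positive scalar curvature.
We give a short proof of both results.
The family of metrics is written down in one formula, and the wall-crossing number is computed from the intersection form.
The required gluing formula is proved, rather than quoted, by a perturbation argument on closed manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

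The purpose of this paper is to give a short proof of the main results of Konno~\cite{K}: the cohomological Seiberg--Witten invariant is well defined, and it is non-trivial on certain connected sums.
From gauge theory we assume only the basic properties of the Seiberg--Witten equations on closed manifolds.
In particular we quote no gluing theorem.

Kronheimer and Mrowka~\cite{KM94} showed that the Seiberg--Witten equations lose all their solutions when one stretches a neighborhood of a surface that violates the adjunction inequality.
If the Seiberg--Witten invariant is non-zero, such a surface therefore cannot exist.
If it is zero, one may still obstruct \emph{configurations} of such surfaces, as in the work of Strle~\cite{Strle}, Konno~\cite{K16} and, recently, Brass~\cite{Brass}.
Konno's invariant organizes obstructions of this kind by counting solutions in families, in the manner of Ruberman~\cite{Ru98,Ru01} and Li--Liu~\cite{LL}.
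It lives on the following complex, which is a subcomplex of one suggested by Furuta.
All manifolds and surfaces are smooth, closed, oriented and connected unless the context says otherwise, and we put $\chi^-(\Si)=\max\{-\chi(\Si),0\}$.

\begin{defi}[\cite{K}]
Let $(X,\fraks)$ be a $\spc$ $4$-manifold.
The vertices of the \emph{adjunction complex} $\calK=\calK(X,\fraks)$ are the embedded surfaces $\Si$ with $[\Si]^2=0$ and $\chi^-(\Si)<|c_1(\fraks)\cdot[\Si]|$.
Its simplices are the finite sets of pairwise disjoint vertices.
\end{defi}

Write $d(\fraks)=(c_1(\fraks)^2-2\chi(X)-3\sign(X))/4$ and fix a homology orientation of $X$.
Suppose that $n\ge0$, that $b^+(X)\ge n+3$, and that $d(\fraks)+n+1$ is even and non-negative.
The first result (Theorem~\ref{theo:invariant}; \cite[Theorems 3.5 and 3.10]{K}) is that counting solutions gives an invariant
\[
\SWcoh^n(X,\fraks)\in\tilde H^n(\calK;\Z).
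\]
Reduced cohomology matters only for $n=0$; see Remark~\ref{rem:reduced}.
The second result (Theorem~\ref{theo:nonvanishing}; \cite[Theorem 4.7]{K}) concerns $X=M\#k\CP^2\#l(-\CP^2)$, where $(M,\fraks_0)$ has $b^+(M)\ge2$ and $d(\fraks_0)=0$.
It says that
\[
\langle\SWcoh^{k-1}(X,\fraks),[K(\bSi)]\rangle=\pm\SWinv(M,\fraks_0),
\]
where $K(\bSi)\subset\calK$ is the $(k-1)$-sphere spanned by a wall-crossing collection of surfaces.

The proof in \cite{K} has three substantial parts, and we replace each of them.

The first is a family of metrics over $\calK$.
In \cite{K} it is assembled on the second barycentric subdivision, and its parameter space is then identified piece by piece.
We ask only that the stretching avoid $\Si$ when the barycentric coordinate of $\Si$ is large.
One formula produces such a family, and five straight line segments join any two.

The second is a wall-crossing number, obtained in \cite{K} from a decay estimate for harmonic forms proved in \cite{K16}.
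We obtain it from the observation that $(c_1+t\alpha)^2\ge c_1^2$ for $t\geq 0$ whenever $\alpha^2=0$ and $c_1\cdot\alpha>0$.

The third and deepest is a gluing formula for families, which \cite{K} takes from Baraglia--Konno~\cite{BK}.
That formula extends work of Ruberman~\cite{Ru01} and rests on analysis over cylindrical ends.
A more general one is due to Tomlin~\cite{To1,To2}, who adapts Bauer's connected sum theorem~\cite{Bauer} to families.
We prove the case needed here directly.
With a small scalar-flat neck, the equations on a connected sum become a $C^1$-small perturbation of those on the disjoint union, in a fixed pair of Banach spaces.
Scaling and H\"older's inequality supply the estimate.

Several ideas are borrowed.
The vanishing estimate is that of Kronheimer--Mrowka~\cite{KM97}, used for this purpose in \cite{K16,K}, and simultaneous stretching goes back to Fr{\o}yshov~\cite{Fr}.
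The cobordism argument is the standard one, as in \cite{K}.
Gluing by conformal invariance in $L^p$ norms follows Donaldson--Kronheimer~\cite[Section 7.2]{DK}, and comparing the whole monopole map with a product is the point of view of \cite{Bauer}.
The neck is the Schwarzschild metric, familiar from connected sums in scalar curvature problems~\cite{Joyce}.
Our auxiliary equation on the discarded balls resembles the anti-gluing of Hofer--Wysocki--Zehnder~\cite{HWZ}.

The paper is arranged as follows.
Section~\ref{sec:metrics} treats the families of metrics.
Section~\ref{sec:count} defines the invariant and identifies it with Konno's.
Section~\ref{sec:nonvanishing} proves the gluing formula and the non-vanishing theorem.

\section{Construction of the invariant I: Stretching}\label{sec:metrics}

\subsection{Notation and standard facts}

Put $c=c_1(\fraks)$.
Let $\Pi$ be the space of pairs $(g,\eta)$ of a metric and an imaginary self-dual form.
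The Seiberg--Witten equations for $(g,\eta)$ are
\[
F_A^+=\tau(\Phi)+\eta,\qquad D_A\Phi=0,
\]
where $A$ is a connection on the determinant line bundle and $\tau$ is the usual quadratic map, so that $|\tau(\Phi)|^2=|\Phi|^4/8$.
We write $s$ for the scalar curvature and $s_-=\max\{-s,0\}$.
We use the following standard facts; see \cite{Morgan}, and \cite{LL} for families.
\begin{itemize}
\item Solutions satisfy $|\Phi|^2\le C(\sup s_-+\sup|\eta|)$ with a universal constant $C$.
The moduli space over a compact family is compact, so having no solution is an open condition on $(g,\eta)$.
\item After a small change of $\eta$, the irreducible part of the moduli space over a $j$-dimensional family is regular, of dimension $d(\fraks)+j$.
No change is needed near a closed set over which this already holds.
Orientations come from the determinant line of the linearized equations.
\item There is a reducible solution exactly when the harmonic part of $F_A^+-\eta$, which is independent of $A$, vanishes.
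The set $\circPi\subset\Pi$ where there is none is homotopy equivalent to $S^{b^+(X)-1}$.
\end{itemize}

\subsection{Vanishing of solutions}

The circle $S^1$ has a metric $d\theta^2$ of length one, and $h_\Si$ denotes a constant curvature metric of area one on $\Si$.

\begin{defi}
A \emph{stretch} is a pair $(g,q)$ of a metric and a smooth symmetric $2$-tensor on $X$ with the following property.
The open set $\{q\ne0\}$ is non-empty and has finitely many components, called \emph{necks}.
Each neck has the form $I\times S^1\times\Si$, where $I$ is an open interval, the slices $\{\mathrm{pt}\}\times\Si$ are vertices of $\calK$, and
\[
g=dt^2+d\theta^2+h_\Si,\qquad q=f(t)\,dt^2,\qquad f>0.
\]
\end{defi}

For $R>0$ put $v(R)=\vol(g+Rq)-\vol(g)$.
This depends continuously on $(g,q)$ and increases to infinity with $R$.
Hence it tends to infinity uniformly on a compact family of stretches.
In the metric $g+Rq$ the $j$-th neck is a product of some length $\ell_j$, and $\sum\ell_j\ge v(R)$.
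Applying the Cauchy--Schwarz inequality on each slice, we get for every closed $2$-form $\omega$
\begin{equation}\label{eq:neck}
\|\omega\|^2_{L^2(g+Rq)}\ge\sum_j\ell_j\,([\omega]\cdot[\Si_j])^2 .
\end{equation}

\begin{lem}\label{lem:vanishing}
If $(g,q)$ is a stretch and the equations for $(g+Rq,\eta)$ have a solution, then
\[
v(R)\le\frac{\|s_-(g)\|_{L^2(g)}^2}{16\pi^2}+\frac{\|\eta\|_{L^2(g+Rq)}^2}{2\pi^2}-c^2 .
\]
In particular, on a compact family of stretches, the equations for $(g+Rq,0)$ have no solution once $R$ is large.
\end{lem}

\begin{proof}
We work in the metric $g+Rq$.
The Weitzenb\"ock formula gives
\[
0=\int|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2+2\langle F_A^+,\tau(\Phi)\rangle .
\]
The last term equals $|F_A^+|^2+\frac18|\Phi|^4-|\eta|^2$, and $\frac s4|\Phi|^2+\frac18|\Phi|^4\ge-\frac18s_-^2$.
Thus $\|F_A^+\|^2\le\frac18\|s_-\|^2+\|\eta\|^2$.
For $\omega=\frac{i}{2\pi}F_A$ we have $\|\omega\|^2=2\|\omega^+\|^2-c^2$, so \eqref{eq:neck} yields
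\[
\sum_j\ell_j\,(\chi^-(\Si_j)^2+1)\le\|\omega\|^2\le\frac{\|s_-\|^2}{16\pi^2}+\frac{\|\eta\|^2}{2\pi^2}-c^2 .
\]
On the $j$-th neck $s_-=4\pi\chi^-(\Si_j)$, so the necks contribute $\sum\ell_j\chi^-(\Si_j)^2$ to the right-hand side.
Off the necks the metric equals $g$, and its curvature equals that of $g$ almost everywhere.
Cancelling the contribution of the necks proves the lemma.
\end{proof}

\subsection{Adapted families}

Let $K$ be any subcomplex of $\calK$, and give $|K|$ the weak topology.
For $x\in|K|$ with barycentric coordinates $x_\Si$, put $y_\Si=x_\Si/\max_{\Si'}x_{\Si'}$.

\begin{defi}
A continuous family of stretches $(g_x,q_x)_{x\in|K|}$ is \emph{adapted} if, for each vertex $\Si$, the tensor $q$ vanishes on a neighborhood of $\{y_\Si>1/2\}\times\Si$ in $|K|\times X$.
\end{defi}

\begin{prop}\label{prop:adapted}
Adapted families over $|K|$ exist, and any two are homotopic through families of stretches.
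\end{prop}

\begin{proof}
For each vertex choose a tubular neighborhood $D^2\times\Si$, with polar coordinates $(t,\theta)$ on $D^2$.
Put $g_\Si=dt^2+d\theta^2+h_\Si$ for $t>0$, and $T_\Si(\lambda)=\{t\le\lambda\}$.
Let $(g^i,q^i)$ be finitely many adapted families, possibly none.
We claim that there is a continuous $\lambda:|K|\to(0,1)$ such that
\begin{itemize}
\item[(a)] the tubes $T_\Si(\lambda(x))$ with $y_\Si(x)\ge1/2$ are pairwise disjoint;
\item[(b)] every $q^i_x$ vanishes on $T_\Si(\lambda(x))$ when $y_\Si(x)\ge2/3$.
\end{itemize}
Near a point $x_0$, the sum of the coordinates outside the support of $x_0$ is less than half the largest coordinate.
So the closed sets $\{y_\Si\ge1/2\}$ form a locally finite family.
Near $x_0$, conditions (a) and (b) therefore involve only the finitely many disjoint surfaces that they involve at $x_0$, and all small constants $\lambda$ satisfy them.
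Since $|K|$ is paracompact, a partition of unity proves the claim.

Choose a smooth $\gamma:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/3,2/3]$, and a smooth $f\ge0$ that is positive exactly on $(1/3,2/3)$.
Let $\beta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,2/3]$ and to $1$ on $[3/4,1]$, and put $w(y)=\max\{y-3/4,0\}$.
For any continuous family of metrics $g_x$ define
\begin{equation}\label{eq:family}
\hat g_x=g_x+\sum_\Si\beta(y_\Si)\,\gamma(t/\lambda)\,(g_\Si-g_x),\qquad
\hat q_x=\sum_\Si w(y_\Si)\,f(t/\lambda)\,dt^2 ,
\end{equation}
where $\lambda=\lambda(x)$ and each summand lives on the tube around $\Si$.
By (a), this is a family of stretches, and $\hat q_x$ vanishes on $T_\Si(\lambda/3)$ when $y_\Si>1/2$.
So it is adapted.

Given two adapted families, join consecutive terms of
\[
(g^0,q^0),\ (\hat g^0,q^0),\ (\hat g^0,\hat q),\ (\hat g^1,\hat q),\ (\hat g^1,q^1),\ (g^1,q^1)
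\]
by straight segments.
By (b), $\hat g^i=g^i$ on the necks of $q^i$, and these necks are disjoint from those of $\hat q$.
Also $\hat g^0=\hat g^1$ on the necks of $\hat q$.
Hence all five segments consist of stretches.
\end{proof}

\section{Construction of the invariant II: Counting solutions}\label{sec:count}

\subsection{The invariant}

Assume that $n\ge0$, $b^+(X)\ge n+3$ and $d(\fraks)+n+1=2m$ with $m\in\Z_{\ge0}$.
Then $\circPi$ is $(n+1)$-connected.

For a simplex $\si$, possibly empty, let $C\si=[0,\infty)^\si$.
We write its non-zero points as $Ry$, where $R>0$ and $y=(y_\Si(x))_{\Si\in\si}$ with $x\in|\si|$.
A \emph{filling} of a family of stretches $(g,q)$ over $|K|$ is a collection of generic maps
\[
\vp_\si:C\si\to\circPi\qquad(-1\le\dim\si\le n),
\]
compatible with faces, such that $\vp_\si(Ry)=(g_x+Rq_x,0)$ for all $R$ beyond a bound depending on $\si$.
If $m>0$, a filling also includes $m$ generic sections, compatible with faces, of the base point line bundle over the irreducible configurations modulo gauge.
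We then cut down all moduli spaces by these sections.

Fillings are built by induction on $\dim\si$.
By Lemma~\ref{lem:vanishing}, the prescribed map has no solutions for large $R$, and in particular takes values in $\circPi$.
So $\vp_\si$ is already given, with values in $\circPi$, on the boundary of a large cube $[0,R]^\si$.
It extends over the cube because $\dim\si\le n+1$, and we make the extension generic.
(Since emptiness is an open condition, smoothness is needed only near the moduli space.)
The moduli space over $C\si$ is compact, of dimension $\dim\si-n$.
Its signed count, for oriented $n$-simplices $\si$, is a cochain in $C^n(K;\Z)$.

\begin{prop}\label{prop:cobordism}
This cochain is a cocycle.
Its class in $\tilde H^n(K;\Z)$ depends only on the homotopy class of the family of stretches.
\end{prop}

\begin{defi}
Let $\SWcoh^n(X,\fraks)\in\tilde H^n(\calK;\Z)$ be the class given by an adapted family over $|\calK|$.
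\end{defi}

\begin{theo}\label{theo:invariant}
The class $\SWcoh^n(X,\fraks)$ depends only on $(X,\fraks)$ and the homology orientation.
Its restriction to a subcomplex $K$ is given by any adapted family over $|K|$.
It is represented by the cocycle of \cite[Definitions 3.4 and 3.9]{K}, for every choice of the auxiliary data there.
\end{theo}

\subsection{Cobordisms and comparison with the original definition}

\begin{proof}[Proof of Proposition~\ref{prop:cobordism}]
The induction above extends a filling to the $(n+1)$-simplices.
For such a simplex $\si$, the moduli space over $C\si$ is a compact oriented $1$-manifold.
Its boundary is counted by the value of the cochain on $\partial\si$, which is therefore zero.

Given a homotopy of families and fillings of its two ends, run the same induction on $C\si\times[0,1]$ for $-1\le\dim\si\le n$.
These cells have dimension at most $n+2$, so they can be mapped into $\circPi$.
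The counts for $\dim\si=n-1$ form a cochain of the augmented complex.
The $1$-manifolds for $\dim\si=n$ show that its coboundary is, up to sign, the difference of the two cocycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:invariant}]
Adapted families and fillings restrict to subcomplexes, so the first two assertions follow from Propositions~\ref{prop:adapted} and~\ref{prop:cobordism}.

For the last we read off the definitions in \cite[Sections 2.3, 2.4 and 3.1]{K}.
There one counts solutions over generic maps $\vp_\si:[0,R(\si)]^\si\to\circPi$.
Their values on the outer faces, and on the parts of the other faces not covered by smaller cubes, are the metrics $\phi_\si\psi_{\si,R}^{-1}(Ry)$.
The map $\psi_{\si,R}^{-1}$ sends $Ry$ to a point $p(x)\in|\si|$ independent of $R$, together with the stretching parameters $R\max\{2y_\Si-1,0\}$.
So these metrics are $g_x+Rq_x$, with
\[
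g_x=\phi_\si(p(x),0),\qquad q_x=\sum_\Si\max\{2y_\Si-1,0\}\,\rho_{\lambda(x)}(t)\,dt^2 .
\]
Here $\lambda(x)$ is continuous and $\rho_\lambda$ is positive exactly on $(2\lambda,5\lambda)$.
By construction, the tubes of radius $6\lambda(x)$ around the surfaces with $y_\Si>1/2$ are disjoint, and $g_x$ is the product metric on their shells $2\lambda<t<5\lambda$.
Thus $(g,q)$ is an adapted family.
The role of $R(\si)$ is to be so large that $g_x+Rq_x$ has no solution for $R\ge R(\si)$.
Extending each $\vp_\si$ by this formula therefore gives a filling with the same counts.
\end{proof}

\section{Non-vanishing of the invariant}\label{sec:nonvanishing}

In this section $(M,\fraks_0)$ satisfies $b^+(M)\ge2$ and $d(\fraks_0)=0$, and $(N,\frakt)$ satisfies
\[
b_1(N)=0,\qquad b^+(N)=k\ge1,\qquad c_1(\frakt)^2=\sign(N).
\]
Thus the Dirac operator of $N$ has index zero and $d(\frakt)=-k-1$.
For $(X,\fraks)=(M\#N,\fraks_0\#\frakt)$ we have $d(\fraks)=-k$ and $b^+(X)\ge k+2$, so $\SWcoh^{k-1}(X,\fraks)$ is defined, with $m=0$.

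\subsection{Gluing along a scalar-flat neck}\label{subsec:gluing}

Put $Y=M\sqcup N$.
Fix a coordinate ball of radius $3$ in each component, with radial function $r$, and set $r=3$ outside these balls.
All metrics on $Y$ will be Euclidean on the balls.
Let $\kappa$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

For $0<\ep<1/2$, form $X_\ep\cong X$ by deleting $\{r\le\ep^2\}$ from $Y$ and identifying the two annuli $\{\ep^2<r<1\}$ by the quaternionic inversion $z\mapsto\ep^2z^{-1}$.
Equivalently, $X_\ep$ is $Y_\ep=\{r\ge\ep\}$ with its two boundary spheres identified.
Given a metric $g$ and a perturbation $\eta$ on $Y$, give $X_\ep$ the metric $\mu_\ep^2g$ and the perturbation $\eta_\ep$ defined on $Y_\ep$ by
\[
\mu_\ep=1+\kappa(r)\,\ep^2/r^2,\qquad \eta_\ep=(1-\kappa(r/\ep))\,\eta .
\]
We denote this construction by $\#_\ep$.
On the annuli the metric is $(r+\ep^2/r)^2(dr^2/r^2+g_{S^3})$, which is invariant under the inversion, so it is smooth on $X_\ep$.
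It is scalar-flat there because $r^{-2}$ is harmonic on $\R^4$.
Also $1\le\mu_\ep\le2$ on $Y_\ep$.
Consequently \emph{the scalar curvature, the volume and $\sup|\eta_\ep|$ are bounded independently of $\ep$.}

\begin{prop}\label{prop:gluing}
Suppose that the moduli space of $(g_M,\eta_M)$ on $M$ is regular and has no reducibles.
Let $g_b$ be a continuous family of metrics on $N$ over the disk $B=D^k$, smooth over the interior, such that $(g_b,0)$ has no solution for $b\in\partial B$.
Let $\delta$ be the degree on $\partial B$ of the section $b\mapsto c_1(\frakt)^+$ of the bundle of $g_b$-self-dual harmonic forms.

Then there are perturbations $\eta_b$, zero near $\partial B$, with the following property.
For all small $\ep$, the moduli space of the family $(g_M,\eta_M)\#_\ep(g_b,\eta_b)$ is regular, has no reducibles and no points over $\partial B$, and has signed count $\pm\delta\cdot\SWinv(M,\fraks_0)$.
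\end{prop}

\begin{proof}
\emph{Step 1: The solutions on $N$.}
Choose $\eta_b$ so that the harmonic part of $F_A^+-\eta_b$ vanishes transversally.
Its zeros $b_j$ have signed count $\pm\delta$, and over each there is exactly one reducible solution $A_j$ up to gauge.

We may assume that $D_{A_j}$ is invertible.
Indeed, adding $d^+a$ to $\eta_b$ near $b_j$ leaves the harmonic part unchanged and replaces $A_j$ by $A_j+a$.
If $\phi$ and $\psi$ are non-zero elements of the kernel and cokernel, unique continuation provides $a$ with $\langle a\cdot\phi,\psi\rangle_{L^2}\ne0$.
A small multiple of $a$ then lowers the dimension of the kernel, and we repeat.

These conditions are open.
As $d(\frakt)+k=-1$, a further small change of $\eta_b$ removes all irreducible solutions.

\smallskip
\emph{Step 2: Transplanting sections.}
Fix a connection $A_0$ on $Y$ that is trivial over the balls; it determines one on $X_\ep$.
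For $u=(a,\Phi)$ put
\[
Lu=(d^+a,\ D_{A_0}\Phi),\qquad Q(u)=(F_{A_0}^+-\eta-\tau(\Phi),\ \tfrac12a\cdot\Phi).
\]
These depend on $b$.
We identify the bundles for different $b$ by isomorphisms that are the identity over the balls.
Let $\calE$ be the space of $L^3_1$ pairs $u$ on $Y$ with $d^*a=0$, for one fixed metric.
Then $L:\calE\to L^3(Y)$ is Fredholm.
The Sobolev embedding $\calE\subset L^{12}$ is bounded, and $\calE\subset L^6$ is compact.

Recall the conformal covariance of the Dirac operator \cite[Section II.5]{LM}.
When the metric is multiplied by $\mu^2$, we may keep the same spinor bundles and the same operators $D_A$, provided that we multiply the norms on $S^+$ and $S^-$ by $\mu^{-3/2}$ and $\mu^{-5/2}$.
The $2$-form $\tau(\Phi)$ is then multiplied by $\mu^{-1}$.
Hence the equations on $X_\ep$, written on $Y_\ep$, are $Lu+Q_\ep(u)=0$, where
\[
Q_\ep(u)=(F_{A_0}^+-\eta_\ep-\mu_\ep^{-1}\tau(\Phi),\ \tfrac12a\cdot\Phi).
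\]
We measure all norms in the metric of $Y$, so that $L^p(X_\ep)=L^p(Y_\ep)$.
Constants $C$ will be independent of $\ep$ and $b$.

For $u\in\calE$, multiply its two components by $1-\kappa(r/\ep^2)$, regard them as sections on $X_\ep$, and add them.
Call the result $Ju$.
On $Y_\ep$ we have
\[
Ju=u+\beta\,\iota u,\qquad\beta=1-\kappa(1/r),
\]
where $\iota$ carries a section on $\{\ep^2<r<\ep\}$ by the inversion to $\{\ep<r<1\}$ in the other summand.
Note that $\beta$ does not depend on $\ep$.
On $\{r<\ep\}$ the inversion multiplies lengths by $\nu=\ep^2/r^2\ge1$.
It therefore multiplies the densities $|a|^6d\!\vol$ and $|\Phi|^6d\!\vol$ by $\nu^{-2}$ and $\nu^{-5}$.
By H\"older's inequality,
\begin{equation}\label{eq:key}
\|\iota u\|_{L^6}\le\|u\|_{L^6(r<\ep)}\le C\ep^{1/3}\|u\|_{L^{12}}\le C\ep^{1/3}\|u\|_{\calE}.
\end{equation}
So the operator $e_\ep u=[L,\beta]\,\iota u$ from $\calE$ to $L^3(Y_\ep)$ is compact, of norm at most $C\ep^{1/3}$.
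Put
\[
\calE_\ep=\{u\in\calE\mid Lu=0\text{ on }\{r<\ep\}\}.
\]
This space is independent of $b$, and for $u\in\calE_\ep$ we have
\begin{equation}\label{eq:LJ}
LJu=Lu+e_\ep u\quad\text{on }Y_\ep .
\end{equation}

\smallskip
\emph{Step 3: $J(\calE_\ep)$ is a gauge slice.}
Let $p(a)\in i\R^{b_1(M)}$ be the vector of integrals $\int a\wedge\zeta_i$, where the closed forms $\zeta_i$ vanish on the balls and represent a basis of $H^3(M;\R)$.
An element of $\ker L$ consists of a harmonic $1$-form, which is determined by $p$, and a harmonic spinor, which is determined by its restriction to $\{r\ge2\}$.
Since $L$ is Fredholm and $B$ is compact,
\[
\|u\|_\calE\le C\bigl(\|Lu\|_{L^3}+|p(a)|+\|\Phi\|_{L^3(r\ge2)}\bigr).
\]
Let $u\in\calE_\ep$ and write $Ju=(a',\Phi')$.
For small $\ep$ we can use \eqref{eq:LJ} and absorb $e_\ep u$.
As all operators act on forms and spinors separately, this gives
\begin{equation}\label{eq:apriori}
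\begin{aligned}
\|a\|_{L^3_1}&\le C\bigl(\|d^+a'\|_{L^3}+|p(a')|\bigr),\\
\|\Phi\|_{L^3_1}&\le C\bigl(\|D_{A_0}\Phi'\|_{L^3}+\|\Phi'\|_{L^3(r\ge2)}\bigr).
\end{aligned}
\end{equation}
Let $\Gamma_\ep$ be the space of $L^3_1$ pairs on $X_\ep$ modulo exact $1$-forms.
By \eqref{eq:apriori}, $J:\calE_\ep\to\Gamma_\ep$ is injective.

Now consider $L+e_\ep:\calE\to L^3(Y_\ep)\oplus L^3(r<\ep)$.
Its second component $\rho$ has kernel $\calE_\ep$, and on $\calE_\ep$ its first component is $LJ$.
Therefore
\[
\ind(L\text{ on }\calE)=\ind(L+e_\ep)=\ind(L\text{ on }\Gamma_\ep)-\dim\coker J-\dim\coker\rho .
\]
By the index theorem, both indices of $L$ equal $b_1-b^++(c_1^2-\sign)/4=1-k$.
Hence $J:\calE_\ep\to\Gamma_\ep$ is an isomorphism and $\rho$ is onto.

Gauge transformations, on $M$ or on $X_\ep$, translate $p$ by the same lattice, a copy of $H^1(M;\Z)$.
Choose a half-open fundamental parallelepiped $P$ for it such that no solution on $M$ has $p\in\partial P$.
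Each gauge orbit on $X_\ep$ then meets $J(\calE_\ep)\cap\{p\in P\}$ in exactly one orbit of the constant gauge transformations $S^1$.

\smallskip
\emph{Step 4: Comparing the zeros.}
Define $S^1$-equivariant Fredholm maps $B\times\calE\to L^3(Y)$ of index one by
\[
\calF(b,u)=Lu+Q(u),\qquad
\calF_\ep(b,u)=Lu+1_{Y_\ep}\bigl(e_\ep u+Q_\ep(Ju)\bigr).
\]
By \eqref{eq:LJ}, $\calF_\ep(b,u)=0$ exactly when $u\in\calE_\ep$ and $Ju$ solves the equations on $X_\ep$.
So the moduli space to be counted is $Z_\ep/S^1$, where $Z_\ep=\calF_\ep^{-1}(0)\cap\{p\in P\}$.
Since $\rho$ is onto, the derivative of $\calF_\ep$ at a point of $B\times\calE_\ep$ has the same kernel and cokernel as that of the Seiberg--Witten map on the slice $J(\calE_\ep)$.

The difference $\calF_\ep-\calF$ is a quadratic polynomial in $u$, and it depends on $b$ only through $\eta$.
We have $1_{Y_\ep}\mu_\ep^{-1}\to1$ in $L^6$, and $1_{Y_\ep}\eta_\ep\to\eta$ in $L^3$ together with its $b$-derivative.
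Also $\|1_{Y_\ep}Ju-u\|_{L^6}\le C\ep^{1/3}\|u\|_\calE$ by \eqref{eq:key}.
H\"older's inequality now shows that
\begin{equation}\label{eq:C1}
\calF_\ep-\calF\to0\quad\text{in $C^1$, uniformly on bounded sets.}
\end{equation}

The sets $Z_\ep$ are uniformly bounded.
Indeed, a solution $(a',\Phi')=Ju$ is gauge equivalent to a smooth one, and the bounds on the scalar curvature and on $\eta_\ep$ give $|\Phi'|\le C$.
The curvature equation bounds $d^+a'$, so \eqref{eq:apriori} bounds $a$ in $L^3_1$, and \eqref{eq:key} bounds $a'$ in $L^6$.
The Dirac equation then bounds $D_{A_0}\Phi'$ in $L^3$, and \eqref{eq:apriori} bounds $\Phi$ in $L^3_1$.

The map $\calF$ is the product of the Seiberg--Witten maps of $M$ and $N$.
By Step 1, $Z=\calF^{-1}(0)\cap\{p\in\bar P\}$ is a finite union of free $S^1$-orbits, one for each pair consisting of a point of the moduli space of $M$ and a point $b_j$.
These orbits avoid $\partial B$ and $\{p\in\partial P\}$, and $d\calF$ is onto along them.
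Since $Q$ is compact, $\calF$ is proper on closed bounded sets.
So \eqref{eq:C1} forces $Z_\ep$ into any given neighborhood of $Z$ as $\ep\to0$.
Apply the inverse function theorem on a transversal to each orbit of $Z$.
For small $\ep$ we find that $Z_\ep$ consists of exactly one regular free orbit near each orbit of $Z$.

\smallskip
\emph{Step 5: Signs.}
The linear homotopy from $\calF$ to $\calF_\ep$ consists of Fredholm maps.
Its determinant line is trivial, because the domain is contractible.
An orientation of this line gives a sign to each regular free orbit of zeros.
The orbits of Step 4 persist along the homotopy, so corresponding orbits have the same sign.

Over the connected set $B\times\calE_\ep$, the determinant line of $\calF_\ep$ is that of the Seiberg--Witten map of $X_\ep$ on a global slice.
So for $\calF_\ep$ our signs are the usual ones, up to one overall sign.
For $\calF$, again up to one overall sign, they are the products of a sign on $M$ and a sign on $N$.
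At $(b_j,A_j)$ the linearization on $N$ splits into its $1$-form and parameter part, which contributes the sign of the zero $b_j$, and the complex linear isomorphism $D_{A_j}$, which contributes $+1$.
The total is $\pm\delta\cdot\SWinv(M,\fraks_0)$.
\end{proof}

\subsection{The wall-crossing degree}

In this subsection $c=c_1(\frakt)$.
For a vertex $\Si$ of $\calK(N,\frakt)$, let $\alpha_\Si$ be the Poincar\'e dual of $\pm[\Si]$, with the sign for which $c\cdot\alpha_\Si>0$.
A combination $\alpha$ of the $\alpha_\Si$ over one simplex, with non-negative coefficients not all zero, satisfies
\[
\alpha^2=0,\qquad c\cdot\alpha>0 .
\]
In particular $\alpha$ is a non-zero null vector.
So its orthogonal projection $\pi_W\alpha$ to any maximal positive subspace $W\subset H^2(N;\R)$ is non-zero.

Let $K\subset\calK(N,\frakt)$ be a subcomplex that triangulates $S^{k-1}$.
Define $\deg K$, up to sign, as the degree of
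\begin{equation}\label{eq:degree}
|K|\to W\setminus\{0\},\qquad x\mapsto\sum_\Si x_\Si\,\pi_W\alpha_\Si .
\end{equation}
It is independent of $W$, since the space of such subspaces is contractible.

\begin{lem}\label{lem:degree}
Let $(\hat g,\hat q)$ be a family \eqref{eq:family} on $N$ over $|K|$.
For large $R$, the self-dual part $c^+$ of $c$ in the metric $\hat g_x+R\hat q_x$ is nowhere zero and has degree $\pm\deg K$.
\end{lem}

\begin{proof}
Put $\alpha=\sum w(y_\Si)\alpha_\Si$.
Suppose that $(c+t\alpha)^+=0$ for some $x$ and some $t\ge0$.
The harmonic form $\omega$ representing $c+t\alpha$ is then anti-self-dual, so
\[
\|\omega\|^2=-(c+t\alpha)^2\le-c^2 .
\]
But its period on a slice $\Si$ of any neck is the non-zero integer $c\cdot[\Si]$, so \eqref{eq:neck} gives $\|\omega\|^2\ge v(R)$.
This is impossible for large $R$.

As $\alpha^+\ne0$ too, the segment from $c^+$ to $\alpha^+$ misses zero.
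Finally, deform the coefficients $w(y_\Si)$ linearly to $x_\Si$, and the self-dual subspaces to $W$.
This takes $\alpha^+$ to \eqref{eq:degree} without passing through zero.
\end{proof}

\subsection{The non-vanishing theorem}

\begin{defi}[\cite{K}]
Let $N=k\CP^2\#l(-\CP^2)$ and $c_1(\frakt)=\sum H_i+\sum E_j$, where $H_i$ and $E_j$ generate the second cohomology of the summands.
A \emph{wall-crossing collection} $\bSi$ consists of vertices $\Si_i^\pm$ $(1\le i\le k)$ of $\calK(N,\frakt)$ such that
\begin{itemize}
\item surfaces with different indices $i$ are disjoint, and $H_j\cdot[\Si_i^\pm]=0$ for $j\ne i$;
\item for each $i$, the two numbers $(c_1(\frakt)\cdot[\Si_i^\pm])(H_i\cdot[\Si_i^\pm])$ are non-zero and of opposite signs.
\end{itemize}
The sphere $K(\bSi)$ is the join of the $k$ two-point sets $\{\Si_i^+,\Si_i^-\}$.
\end{defi}

Taking the connected sum away from the surfaces, we regard a finite subcomplex of $\calK(N,\frakt)$ as a subcomplex of $\calK(X,\fraks)$.

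\begin{theo}\label{theo:nonvanishing}
For $(M,\fraks_0)$ and $(N,\frakt)$ as at the start of this section, and any subcomplex $K\subset\calK(N,\frakt)$ triangulating $S^{k-1}$,
\[
\langle\SWcoh^{k-1}(X,\fraks),[K]\rangle=\pm\deg K\cdot\SWinv(M,\fraks_0).
\]
For a wall-crossing collection $\bSi$ we have $\deg K(\bSi)=\pm1$, and hence
\[
\langle\SWcoh^{k-1}(X,\fraks),[K(\bSi)]\rangle=\pm\SWinv(M,\fraks_0).
\]
In particular, if $\SWinv(M,\fraks_0)\ne0$, then both $\SWcoh^{k-1}(X,\fraks)$ and the homology class $[K(\bSi)]$ are non-zero.
\end{theo}

\begin{proof}
Fix $(g_M,\eta_M)$ as in Proposition~\ref{prop:gluing}.
Construct $(\hat g,\hat q)$ on $N$ over $|K|$ by \eqref{eq:family}, starting from a metric that is Euclidean on the coordinate ball and using tubes disjoint from that ball.
Then $(g_M\#_\ep\hat g_x,\hat q_x)$ is an adapted family on $X_\ep$.
Its function $v(R)$ is independent of $\ep$, and its scalar curvature and volume are bounded independently of $\ep$.
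By Lemma~\ref{lem:vanishing} there is therefore an $R_0$ such that
\begin{equation}\label{eq:boundary}
(g_M,t\eta_M)\#_\ep(\hat g_x+R\hat q_x,0)
\end{equation}
has no solution for any $x$, $\ep$, $t\in[0,1]$ and $R\ge R_0$.
Fix $R\ge R_0$ so large that Lemma~\ref{lem:degree} applies and $(\hat g_x+R\hat q_x,0)$ has no solution on $N$.

By Theorem~\ref{theo:invariant}, the pairing with $[K]$ is the count of solutions over a $k$-disk in $\circPi$, namely the union of large cubes of a filling.
Since $\pi_k(\circPi)=0$, this count depends only on the homotopy class of the boundary sphere among parameters without solutions.
We may therefore use any generic disk in $\circPi$ bounded by \eqref{eq:boundary} with $t=1$.

Identify $|K|$ with $\partial B$, and extend the metrics $\hat g_x+R\hat q_x$ over $B$ by the Poisson integral.
The extension is smooth over the interior and Euclidean on the ball.
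For small $\ep$, Proposition~\ref{prop:gluing} provides a disk as required, with count $\pm\delta\cdot\SWinv(M,\fraks_0)$.
Lemma~\ref{lem:degree} gives $\delta=\pm\deg K$.

For a wall-crossing collection, let $W$ be the span of $H_1,\dots,H_k$.
The map \eqref{eq:degree} sends $\Si_i^+$ and $\Si_i^-$ to multiples of $H_i$ of opposite signs.
It is thus a homeomorphism onto the boundary of a cross-polytope around the origin, and has degree $\pm1$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.10]{K}}]
For $k\ge1$ and $l\ge4k$, the manifold $(k+3)\CP^2\#(l+19)(-\CP^2)$, which admits positive scalar curvature, has a $\spc$ structure with $\SWcoh^{k-1}\ne0$.
\end{cor}

\begin{proof}
Let $M$ be a K3 surface with its spin structure, for which $\SWinv=\pm1$.
Since $K3\#\CP^2\cong4\CP^2\#19(-\CP^2)$ \cite{Moi}, the manifold in question is $M\#k\CP^2\#l(-\CP^2)$.
In each of $k$ summands $\CP^2\#4(-\CP^2)$, tube a conic to four exceptional spheres to obtain spheres in the classes $2H\pm(E_1+\dots+E_4)$.
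They have square zero, and $c_1(\frakt)$ takes the values $-2$ and $6$ on them.
So they form a wall-crossing collection.
\end{proof}

\section{Concluding remarks}

\begin{rem}\label{rem:reduced}
The invariant is written in \cite{K} as an element of $H^n$.
For $n=0$ it has to be read modulo constants, as we have done.
To see this, take $k=1$ and $\SWinv(M,\fraks_0)\ne0$ in Theorem~\ref{theo:nonvanishing}.
Placing $\vp_\emptyset$ far out on the ray of $\Si_1^+$ gives a cocycle that vanishes on $\Si_1^+$ but not on $\Si_1^-$.
Placing it on the ray of $\Si_1^-$ gives the reverse.
The pairing with $[K(\bSi)]=\Si_1^+-\Si_1^-$ is unaffected.
\end{rem}

\begin{rem}
Theorem~\ref{theo:nonvanishing} does not need the assumption of \cite{K} that $\Si_i^+$ and $\Si_i^-$ meet transversally.
The genus bounds for configurations in \cite[Section 4]{K} are deduced there from the non-vanishing of $[K(\bSi)]$ by topological arguments and the blow-up formula, and we do not repeat those deductions.
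\end{rem}

\end{document}
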